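\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{lmodern,booktabs,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\E}{\mathbf E}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dtr}{\cD^{\mathrm{train}}}
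\newcommand{\Dte}{\cD^{\mathrm{test}}}
\newcommand{\etr}{\mathrm{err}_{\mathrm{train}}}
\newcommand{\ete}{\mathrm{err}_{\mathrm{test}}}
\newcommand{\ltr}{\lambda_{\mathrm{train}}}
\newcommand{\lte}{\lambda_{\mathrm{test}}}
\newcommand{\otr}{\mathsf{opt}_{\mathrm{train}}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pup}{p_{\mathrm{up}}}
\newcommand{\pdown}{p_{\mathrm{down}}}
\newcommand{\soft}{\psi_{\mathrm{soft}}}
\newcommand{\hard}{\psi_{\mathrm{hard}}}

\title{Chow Descent for Optimal Learning with Distribution Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekaran et al.\ recently showed that $\cL_1$ sandwiching polynomials give efficient PQ learners when the training marginal is hypercontractive. At rejection rate $\eta$, their error is $\lte+(\ltr+\otr)/\eta+\epsilon$. They asked whether this error can be improved and whether sandwiching is necessary.

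We give a learner with error $\lte+\ltr/(4\eta)+\epsilon$ that works for \emph{every} training marginal, with no increase in degree. The coefficient $1/(4\eta)$ is information-theoretically optimal for all $\eta\le1/2$, and we also obtain the optimal coefficient for $\eta>1/2$. The output is a randomized rule, which can be made deterministic if the training marginal has no heavy atoms. Conversely, for Gaussian and uniform marginals and classes with natural closure properties, every statistical query learner with the optimal error has complexity $d^{\Omega(\ell)}$, where $\ell$ is the $\cL_1$ sandwiching degree.

The algorithm, \emph{Chow Descent}, replaces regression and filtering with one perceptron-like iteration that learns the prediction and the abstention probability together.
\end{abstract}

\section{Introduction}

A classifier trained on one distribution is often used on another. The theory of domain adaptation \cite{BBC10} bounds the resulting error when the two distributions are close. The PQ model of Goldwasser et al.\ \cite{GKKM20} allows them to be unrelated. The learner sees labeled training data and unlabeled test data, and it may abstain. It should make few wrong predictions on the test distribution and abstain rarely on the training distribution.

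Efficient PQ learners for broad classes were first obtained from $\cL_2$ sandwiching polynomials \cite{GSSV24}. Chandrasekaran, Gkrinias, Klivans, Stavropoulos and Vasilyan \cite{CGKSV26} weakened this requirement to $\cL_1$ sandwiching, which gave quasipolynomial time for DNFs and constant-depth circuits. To our knowledge, theirs is the strongest general result in the model.

Three issues remain. The training marginal must be hypercontractive, a condition that can be destroyed by moving an exponentially small amount of mass. The best possible error at a given rejection rate is unknown, even for inefficient learners. Finally, it is not known whether sandwiching is needed. The last two are the open questions of \cite{CGKSV26}.

In this work we remove hypercontractivity and attain the optimal error with an efficient algorithm. We then show that statistical query (SQ) learners need sandwiching in order to reach this error.

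\subsection{Our Results}

Table~\ref{tab:results} compares our guarantees with earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
&\textbf{Sandwiching}&\textbf{Training marginal}&\textbf{Output}&\textbf{Error (up to $\epsilon$)}\\
\midrule
\cite{GSSV24}&$\cL_2$&hypercontractive&deterministic&$O(\lambda/\eta)$\\
\cite{CGKSV26}&$\cL_1$&hypercontractive&deterministic&$\lte+(\ltr+\otr)/\eta$\\
\midrule
Theorem~\ref{thm:main}&$\cL_1$&arbitrary&randomized&$\lte+\ltr/(4\eta)$\\
Theorem~\ref{thm:det}(1)&$\cL_1$&no heavy atoms&deterministic&$\lte+\ltr/(4\eta)$\\
Theorem~\ref{thm:det}(2)&$\cL_1$&arbitrary&deterministic&$\lte+(\ltr+\otr)/\eta$\\
\bottomrule
\end{tabular}
\caption{PQ learning at rejection rate $\eta\le1/2$. Each of the last three rows is tight in its setting (Section~\ref{sec:lower}).}
\label{tab:results}
\end{table}

Let $\Dtr$ and $\Dte$ be distributions on $\cX\times\{0,1\}$, where $\cX\subseteq\R^d$, and let $\cD$ and $\cD'$ be their marginals on $\cX$. Write $\etr(f)$ and $\ete(f)$ for the two errors of a concept $f\in\cC$, and let $\otr=\inf_{f\in\cC}\etr(f)$. As in \cite{CGKSV26}, $\lambda$ is the minimum of $\etr(f)+\ete(f)$, and $\ltr,\lte$ are the two errors of a minimizer. We compete with the benchmark
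\[
\opt_c=\inf_{f\in\cC}\bigl(\ete(f)+c\cdot\etr(f)\bigr)\ \le\ \lte+c\,\ltr .
\]

\begin{definition}[Selective Rule]
A \emph{rule} is a pair $a=(a_0,a_1)$ of nonnegative functions on $\cX$ with $a_0+a_1\le1$. At $x$ it predicts $b$ with probability $a_b(x)$, and otherwise it abstains. Its error and rejection rate are
\[
\err(a)=\E_{(x,y)\sim\Dte}[a_{1-y}(x)],\qquad \rej(a)=\E_{x\sim\cD}[1-a_0(x)-a_1(x)].
\]
A PQ learner receives samples from $\Dtr$ and $\cD'$ and outputs a rule. A \emph{deterministic} rule takes values in $\{0,1\}$, and so is a classifier together with a selector.
\end{definition}

\begin{definition}[$\cL_1$ Sandwiching]
A \emph{sandwich} for $f$ with gap $\gamma$ is a pair of functions with $\pdown\le f\le\pup$ on $\cX$ and $\E_{\cD}[\pup-\pdown]\le\gamma$. We write $\cL_1(\cC,\cD,\gamma)$ for the least $\ell$ such that every $f\in\cC$ has such a sandwich by polynomials of degree at most $\ell$.
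\end{definition}

The optimal coefficient of the training error turns out to be
\[
\rho(\eta)=\begin{cases}1/(4\eta)&\text{if }0<\eta\le1/2,\\ 1-\eta&\text{if }1/2\le\eta<1.\end{cases}
\]
Note that $\rho(\eta)\le1/(4\eta)$ for all $\eta$.

\begin{theorem}[Optimal PQ Learning via $\cL_1$ Sandwiching]\label{thm:main}
Let $\epsilon,\delta,\eta\in(0,1)$ and let $\cD$ be any distribution. Let $\ell\ge\cL_1(\cC,\cD,\epsilon\eta)$ and $N=\binom{d+\ell}{\ell}$. There is an algorithm that, with probability at least $1-\delta$, outputs a rule $a$ with
\[
\rej(a)\le\eta\qquad\text{and}\qquad\err(a)\le\opt_{\rho(\eta)}+\epsilon\le\lte+\frac{\ltr}{4\eta}+\epsilon .
\]
It uses $O\bigl(N\log(2/\delta)/(\epsilon\eta)^4\bigr)$ samples and $\poly(N,1/\epsilon,1/\eta)\log(2/\delta)$ time. It is given $\ell$ but needs no other knowledge of $\cC$ or $\cD$.
\end{theorem}

\paragraph{No Distributional Assumptions.}
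The complexity in \cite{CGKSV26} is polynomial in $(d+1)^\ell$, $A^\ell$ and $\log(1/\delta)^\ell$, where $A$ is the hypercontractivity constant. We have no dependence on $A$, and our sample size is linear in $N$ and in $\log(2/\delta)$. For example, constant-depth circuits are PQ learnable in quasipolynomial time under every training marginal on $\{\pm1\}^d$ with min-entropy $d-\mathrm{polylog}(d)$ (Corollary~\ref{cor:ac0}).

\paragraph{Optimal Error.}
The term $\otr$ disappears and the coefficient of $\ltr$ drops by a factor of four. No learner has a smaller coefficient than $\rho(\eta)$, regardless of its time or sample size. This holds for every class containing two concepts at distance $\min\{2\eta,1\}$, such as halfspaces under the Gaussian (Theorem~\ref{thm:info}).

\paragraph{Deterministic Outputs.}
Randomization is needed only when $\cD$ has heavy atoms. In particular, we obtain error $\lte+\ltr/(4\eta)+\epsilon$ with a deterministic classifier and selector for Gaussian and log-concave marginals, and for the uniform distribution on $\{\pm1\}^d$ once $d\ge C\log(\log(8/\delta)/(\epsilon\eta))$ for a universal constant $C$. For arbitrary $\cD$, we recover the deterministic guarantee of \cite{CGKSV26} without hypercontractivity (Theorem~\ref{thm:det}).

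\paragraph{Necessity of Sandwiching.}
Consider the uniform or the Gaussian distribution, and let $f$ have sandwiching degree $\ell$ at gap $12\epsilon$. Suppose that $\cC$ contains the constants and all permuted or rotated copies of $f$, each intersected with one fixed event of probability $2\eta$ on separate coordinates. Then an SQ learner with the guarantee of Theorem~\ref{thm:main} needs complexity $\Omega(d^{\ell/4})$ (Theorem~\ref{thm:sq}). For $\eta=1/2$ no intersection is involved.

\paragraph{Tolerant TDS Learning.}
The same algorithm gives a TDS learner with tolerance $\theta$ and error $\lambda+\theta/2+\epsilon$, using a randomized classifier (Appendix~\ref{app:tds}). The bound of \cite{CGKSV26}, for deterministic classifiers, is $\lambda+\otr+4\sqrt\theta+\epsilon$.

\subsection{Our Techniques}

The constant $1/4$ has a simple source. Suppose that we knew the density ratio $r=d\cD'/d\cD$ and the conditional law of the training labels. At $x$, answer with probability $\min\{1,R/r(x)\}$, using a label drawn from that law. The answered test mass is then dominated by $R\cdot\Dtr$, so our disagreement with any $f$ is at most $R\cdot\etr(f)$. Since $1-R/r\le r/(4R)$, the rejection rate is at most $1/(4R)$.

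Neither object can be learned, but sandwiching reduces the task to domination against nonnegative polynomials. This is the multiplicative transfer principle of \cite{CGKSV26}. There it is applied to a classifier obtained by regression, which costs the term $\otr$. We apply it directly to the training labels.

\begin{lemma}[Informal, see Lemma~\ref{lem:transfer}]
Suppose that $\E_{\cD'}[a_b\,q]\le R\cdot\E_{\Dtr}[\one\{y=b\}\,q]$ holds approximately for both labels $b$ and all nonnegative low-degree polynomials $q$. Then $\err(a)$ is at most about $\ete(f)+R\cdot\etr(f)$ for every $f$ with a low-degree sandwich.
\end{lemma}

To enforce these constraints we maintain their Lagrange multipliers, which are two polynomials $p_0,p_1$. We think of $p_b(x)$ as the price of predicting $b$ at $x$. The rule picks the cheaper label and abstains with probability $u(x)$, the smaller price clipped to $[0,1]$. Each step raises the prices in the direction of the Chow parameters of the rule on the test data. It lowers them in the direction of the Chow parameters of the training examples that have a positive price.

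The analysis tracks one quantity, the squared norm of the price vector. It grows at most linearly, so the average update tends to zero, and this is the domination property. It is also nonnegative, which on average over the iterates gives
\[
R\cdot\E_\cD[u]\ \le\ \E_{\cD'}[u(1-u)]+o(1)\ \le\ \tfrac14+o(1).
\]
The left side is $R$ times the rejection rate.

We avoid hypercontractivity by never estimating the expectation of a polynomial. The iteration runs on empirical distributions, after whitening by the training sample, and only bounded functions of the prices have to generalize. The sandwiching polynomials enter only through the expectations of their empirical means. This gives a guarantee in expectation, and averaging independent runs gives high probability.

For the SQ lower bound, duality provides a distribution that matches low-degree moments but changes the bias of $f$. We hide it in random coordinates of the test distribution. An optimal learner has no slack to absorb this change, and cannot detect it.

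\subsection{Related Work}

\paragraph{PQ Learning.}
Goldwasser et al.\ \cite{GKKM20} introduced the model and showed that, in the agnostic case, the error or the rejection rate must sometimes be $\Omega(\sqrt{\ltr})$. Theorem~\ref{thm:info} uses the same idea of concentrating the test distribution where the training noise lies, and finds the exact constant. Distribution-free PQ learning is equivalent to reliable learning \cite{KK21a} and to TDS learning \cite{KPSV26}. Kalai and Kanade \cite{KK21b} use randomized abstention in a model with a fixed cost for abstaining. Diakonikolas et al.\ \cite{DIKM26} prove a $d^{\Omega(1/\epsilon^2)}$ SQ lower bound for realizable PQ learning of intersections of two halfspaces. Our lower bound is for the agnostic problem and applies to an arbitrary function $f$.

\paragraph{Sandwiching Polynomials.}
Their duality with moment matching is due to Bazzi \cite{Baz09}. See \cite{CGKSV26,KSV26} for degree bounds, all of which can be used in Theorem~\ref{thm:main}. Our SQ argument follows the pattern of \cite{DFTWW15,DKPZ21}, where ordinary $\cL_1$ approximation is shown to characterize agnostic learning.

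\paragraph{TDS Learning.}
In this model, due to \cite{KSV24}, the learner accepts or rejects the test distribution as a whole. That $\cL_1$ sandwiching suffices for it was shown in \cite{CKKSV24}. Stavropoulos \cite{Sta26} studies multiaccuracy as an error benchmark under distribution shift, also using sandwiching. We claim no priority for the case $\theta=0$ of our TDS result.

\paragraph{Chow Parameters and Gradient Methods.}
Iterating on differences of Chow parameters appears in \cite{DDFS14}. Our potential argument is that of the perceptron \cite{Nov62}, and recovering a primal solution by averaging dual subgradient steps is standard \cite{NO09}. For learning with contamination, Blanc \cite{Bla26} used randomized hypotheses to reach the optimal error. Klivans et al.\ \cite{KSTV26} made this efficient under hypercontractivity, by combining online gradient ascent with filtering. Our bound on the mass lost in whitening is a leverage score argument in the style of \cite{CLM15}.

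\section{Preliminaries}

\paragraph{Notation.}
Let $\phi\colon\cX\to\R^N$ be a feature map and let $V$ be the span of its coordinates. We always assume that $V$ contains the constants. The main example is the space of polynomials of degree at most $\ell$. Running time counts arithmetic operations and evaluations of $\phi$. For a sample $S$, we write $\E_S$ for the empirical mean. We write $\Sigma^+$ for the pseudoinverse of $\Sigma$, and $\mathrm{clip}(t)=\min\{1,\max\{0,t\}\}$. All functions are assumed measurable.

We use two \emph{acceptance functions} on $[0,1]$, both of which vanish at $1$:
\[
\soft(u)=1-u,\qquad\hard(u)=\one\{u<1\}.
\]

\section{Chow Descent}\label{sec:cd}

Let the label set $\cY$ be $\{0,1\}$ or $\{0\}$. The second case is needed only for Theorem~\ref{thm:det}(2). Let $P$ be a distribution on $\cX\times\cY$ with marginal $\cD$, and let $\cD'$ be a distribution on $\cX$. Fix $R>0$ and $\psi\in\{\soft,\hard\}$, and put $K=R+2$.

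A \emph{frame} is a set $G\subseteq\cX$ with a map $z\colon\cX\to\R^N$ such that $\|z\|\le1$ everywhere and $z=0$ outside $G$. A vector $\xi=(\xi_b)_{b\in\cY}$ defines prices $p_b=\langle\xi_b,z\rangle$ and
\[
h_\xi(x)=\arg\min_{b\in\cY}p_b(x),\qquad
u_\xi(x)=\begin{cases}\mathrm{clip}(\min_bp_b(x))&x\in G,\\1&x\notin G,\end{cases}
\]
with ties broken toward $0$. The update direction $v(\xi)=(v_b(\xi))_{b\in\cY}$ for the pair $(P,\cD')$ is
\begin{equation}\label{eq:update}
v_b(\xi)=\E_{\cD'}\bigl[\psi(u_\xi)\,\one\{h_\xi=b\}\,z\bigr]-R\cdot\E_{P}\bigl[\one\{y=b\}\,\one\{p_b(x)>0\}\,z(x)\bigr].
\end{equation}

\begin{algorithm}[ht]
\caption{Chow Descent}\label{alg:cd}
\begin{algorithmic}[1]
\Require Sample access to $P$ and $\cD'$; features $\phi$; parameters $R,\psi,\epsilon,\delta$.
\Ensure A list $\cH$ of pairs $(h,u)$ with $h\colon\cX\to\cY$ and $u\colon\cX\to[0,1]$.
\State $\alpha\gets\epsilon/3$; $\sigma\gets\alpha/K^2$; $n\gets\lceil CNK^2/\alpha^2\rceil$ for a large universal constant $C$.
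\State $T\gets\lceil36K^2n^2/\alpha^3\rceil$; $M\gets\lceil K^2\ln(2/\delta)/\alpha^2\rceil$.
\For{each of $M$ independent runs}
\State Draw $S\sim P^n$ and $S'\sim(\cD')^n$, and let $\Sigma\gets\sum_{(x,y)\in S}\phi(x)\phi(x)^\top$.
\State $G\gets\{x:\phi(x)\phi(x)^\top\preceq\Sigma\}$; $z\gets\one_G\cdot(\Sigma^+)^{1/2}\phi$; $\xi^1\gets0$.
\For{$t=1,\dots,T$}
\State Append $(h_{\xi^t},u_{\xi^t})$ to $\cH$.
\State $\xi^{t+1}\gets\xi^t+\sigma v(\xi^t)$, with \eqref{eq:update} computed on the samples $S$ and $S'$.
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Below, $\E_\cH$ denotes the average over $(h,u)\in\cH$. The next theorem is proved in Appendix~\ref{app:cd}.

\begin{theorem}[Chow Descent]\label{thm:cd}
Let $\epsilon,\delta\in(0,1)$. Algorithm~\ref{alg:cd} uses $O(NK^4\epsilon^{-4}\log(2/\delta))$ samples. Running it, and evaluating its output at a point, take time $\poly(N,K,1/\epsilon)\log(2/\delta)$. Fix any loss $L\colon\cX\times\cY\to\{0,1\}$ and any functions $q_b\in V$ with $q_b\ge L(\cdot,b)$ for $b\in\cY$ and $\sum_b\E_\cD[q_b]\le2$. With probability at least $1-\delta$, both of the following hold.
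\begin{enumerate}
\item \emph{(Domination)} $\ \E_\cH\E_{\cD'}[\psi(u(x))\,L(x,h(x))]\le R\cdot\E_P[q_y(x)]+\epsilon$.
\item \emph{(Balance)} $\ R\cdot\E_\cH\E_\cD[u]\le\E_\cH\E_{\cD'}[\psi(u)\,u]+\epsilon$.
\end{enumerate}
\end{theorem}

\paragraph{Proof Overview.}
Both properties first hold on the samples, by the potential argument. The error term in the first one involves the norm of $q_b$ in the whitened coordinates. Since $q_b\ge0$, this norm is at most $\sum_{(x,y)\in S}q_b(x)$, whose expectation is at most $2n$ for every distribution. A fresh training point falls outside $G$ with probability $O(N/n)$. VC bounds then transfer both inequalities to the population.

\paragraph{Comparison with Filtering Algorithms.}
The filters of \cite{GSSV24,CGKSV26} remove a region permanently when it has $R$ times more test mass than training mass, and this gives rejection rate $1/R$. Chow Descent thins such a region instead, and a later step can undo an earlier one. It also chooses the labels with the test data in view.

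\section{PQ Learning}\label{sec:pq}

\paragraph{Algorithm Sketch.}
We run Chow Descent with $P=\Dtr$, $\psi=\soft$ and $R$ slightly above $1/(4\eta)$. We output the rule
\begin{equation}\label{eq:rule}
a_b(x)=\E_\cH\bigl[\psi(u(x))\,\one\{h(x)=b\}\bigr].
\end{equation}
For a Boolean function $f$, let $\dis(a,f)=\E_{x\sim\cD'}[a_{1-f(x)}(x)]$. A wrong prediction either disagrees with $f$ or occurs where $f$ is wrong, so
\begin{equation}\label{eq:triangle}
\err(a)\le\ete(f)+\dis(a,f).
\end{equation}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $f$ have a sandwich in $V$ with gap $\gamma\le1$. Then
\[
L(x,b)=\one\{b\ne f(x)\},\qquad q_0=\pup,\qquad q_1=1-\pdown
\]
satisfy the hypotheses of Theorem~\ref{thm:cd} for $P=\Dtr$. For these choices, domination implies that the rule \eqref{eq:rule} has $\dis(a,f)\le R\,(\etr(f)+\gamma)+\epsilon$.
\end{lemma}

\begin{proof}
We have $L(\cdot,0)=f\le q_0$ and $L(\cdot,1)=1-f\le q_1$. Also $\E_\cD[q_0+q_1]\le1+\gamma\le2$. For either label $y$,
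\[
q_y(x)\le\one\{y\ne f(x)\}+\pup(x)-\pdown(x),
\]
so $\E_P[q_y(x)]\le\etr(f)+\gamma$. The left side of the domination inequality equals $\dis(a,f)$.
\end{proof}

\begin{theorem}[PQ Learning with Arbitrary Features]\label{thm:pq}
Let $\epsilon,\delta,\eta\in(0,1)$. There is an algorithm that uses $O(N\log(2/\delta)/(\epsilon\eta)^4)$ samples and $\poly(N,1/\epsilon,1/\eta)\log(2/\delta)$ time, and outputs a rule $a$ with the following property. For each fixed $f$ that has a sandwich in $V$ with gap $\gamma\le1$, with probability at least $1-\delta$,
\[
\rej(a)\le\eta\qquad\text{and}\qquad\err(a)\le\ete(f)+\rho(\eta)\,(\etr(f)+\gamma)+\epsilon .
\]
\end{theorem}

\begin{proof}
First let $\eta\le1/2$. Run Chow Descent with $\soft$, accuracy $\epsilon'=\epsilon/5$ and $R=(1+4\epsilon')/(4\eta)$, so that $K=O(1/\eta)$. The rule \eqref{eq:rule} has $\rej(a)=\E_\cH\E_\cD[u]$. Since $u(1-u)\le1/4$, balance gives
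\[
\rej(a)\le(1/4+\epsilon')/R=\eta .
\]
Put $B=(\etr(f)+\gamma)/(4\eta)$. By Lemma~\ref{lem:transfer},
\[
\dis(a,f)\le\min\{1,(1+4\epsilon')B+\epsilon'\}\le B+5\epsilon' .
\]
Now apply \eqref{eq:triangle}.

For $\eta>1/2$, take the rule for rejection rate $1/2$ and multiply it by $2(1-\eta)<1$. The new rule answers with probability at least $1-\eta$ under $\cD$. Its disagreement with $f$ is at most $(1-\eta)(\etr(f)+\gamma)+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:pq} with accuracy $\epsilon/2$ and with $V$ the polynomials of degree at most $\ell$. Choose $f\in\cC$ that attains $\opt_{\rho(\eta)}$ to within $\epsilon/4$. Its gap $\gamma=\epsilon\eta$ contributes $\rho(\eta)\gamma\le\epsilon/4$.
\end{proof}

The proofs of the next theorem and an application to circuits are in Appendix~\ref{app:pq}.

\begin{theorem}[Deterministic Rules]\label{thm:det}
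Let $\epsilon,\delta,\eta\in(0,1)$ and $\ell\ge\cL_1(\cC,\cD,\epsilon\eta/8)$. In time $\poly((d+1)^\ell,1/\epsilon,1/\eta,\log(2/\delta))$ one can find a deterministic rule that, with probability at least $1-\delta$, has rejection rate at most $\eta$ and error at most
\begin{enumerate}
\item $\opt_{1/(4\eta)}+\epsilon$, if every point has $\cD$-mass at most $(\epsilon\eta)^3/(128\ln(8/\delta))$;
\item $\lte+(\ltr+\otr)/\eta+\epsilon$, for arbitrary $\cD$.
\end{enumerate}
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

Say that a learner \emph{has coefficient $c$} if, whenever some $f\in\cC$ has $\ete(f)=0$, it achieves $\rej(a)\le\eta$ and $\err(a)\le c\cdot\etr(f)+\epsilon$ with probability at least $1-\delta$. A learner with error $\opt_c+\epsilon$ has coefficient $c$. For $c\ge1$, so does a learner with error $\lte+c\ltr+\epsilon$, or even $c\lambda+\epsilon$. The following bound allows unlimited samples and time.

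\begin{theorem}[Optimality of the Error]\label{thm:info}
Suppose that a learner for $\cC$ under $\cD$ has coefficient $c$.
\begin{enumerate}
\item Let $m=\min\{2\eta,1\}$ and $\delta<1/2$. If two concepts of $\cC$ disagree on a set of $\cD$-mass $m$, then $c\ge\rho(\eta)-2\epsilon/m$.
\item Let $\cD$ be uniform on $\{\pm1\}^d$ and let $\cC$ contain all conjunctions. Let $\eta=2^{-r-1}$ and $t=2^{-r-j}$ for integers $r\ge0$ and $j\ge1$ with $r+j\le d$, and let $\delta<2^{-j}$. Then $ct+\epsilon\ge t/(4\eta)$. This holds even if the learner is promised a concept with test error $0$ and training error $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases we construct one training distribution, a set $W$ of $\cD$-mass $m=\min\{2\eta,1\}$, and concepts $f_1,\dots,f_J$ with two properties. Each $f_i$ has training error $\kappa m$, and at each point of $W$ each label is given by at least $\kappa J$ of the concepts.

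For (1), take the two concepts, their disagreement set $W$, and $\kappa=1/2$. The training label is a fair coin on $W$ and is the common value elsewhere. For (2), let $W$ be the subcube where the first $r$ bits are $1$. Take the indicators of the $2^j$ subcubes of $W$ obtained by fixing the next $j$ bits, and $\kappa=2^{-j}$. All training labels are $0$.

In instance $i$, the test marginal is $\cD$ conditioned on $W$, and the test labels are given by $f_i$. The input to the learner does not depend on $i$. Since $\delta<1/J$, some output $a$ is successful for all $J$ instances. Its average error over these instances is at least
\begin{equation}\label{eq:lb}
\kappa\cdot\E_\cD[a_0+a_1\mid W]\ge\kappa\,(1-\eta/m).
\end{equation}
The right side equals $\rho(\eta)\kappa m$. Hence $c\kappa m+\epsilon\ge\rho(\eta)\kappa m$, which gives both claims.
\end{proof}

\begin{remark}[Large Noise]
Part (2) shows that the bound $t/(4\eta)$ is attained at all dyadic noise levels $t\le\eta$. The range $\eta\le t\le1/2$ can also be settled, if the learner knows that some concept has test error $0$ and training error at most $t$. With probability $\eta/t$ use our rule for rejection rate $t$, and otherwise predict a fair coin. The rejection rate is at most $\eta$ and the error is at most $1/2-\eta/(4t)+\epsilon$. This matches \eqref{eq:lb} for two concepts at distance $m=2t$.
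\end{remark}

\begin{remark}[Heavy Atoms]
Suppose that $\cC$ consists of two concepts that differ only at a point $x_0$ of mass $m>\eta$. Let the training label be a fair coin at $x_0$ and the common value elsewhere, and let $\cD'$ be supported on $x_0$. A deterministic rule must answer at $x_0$, so it has error $1$ for one of the two test labels. Here $\lte=0$ and $\ltr=\otr=m/2$, so the bound of Theorem~\ref{thm:det}(2) tends to $1+\epsilon$ as $m\to\eta$. Thus part (1) of that theorem needs a condition on atoms, and part (2) is tight.
\end{remark}

We turn to computational lower bounds. An SQ learner \cite{Kea98} adaptively asks for expectations of $[-1,1]$-valued functions under $\Dtr$ or $\cD'$. It must succeed for all answers that are correct to within its tolerance $\tau$.

Let $\cD_d$ be either the uniform distribution on $\{\pm1\}^d$ or the standard Gaussian on $\R^d$. An \emph{embedding} $U$ maps $d$ coordinates to $k$ coordinates. On the cube it selects $k$ distinct coordinates in some order. In the Gaussian case it is a $k\times d$ matrix with orthonormal rows.

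For a Boolean function $f$ of $k$ variables, let $\ell^*(f,\gamma)$ be the least degree of a polynomial sandwich with gap $\gamma$ under $\cD_k$, where the inequalities need only hold almost everywhere. On the cube this is the usual sandwiching degree. By continuity, the same is true in the Gaussian case when each level set of $f$ lies in the closure of its interior.

\begin{theorem}[Necessity of Sandwiching]\label{thm:sq}
Let $\eta\le1/2$ and $\epsilon\in(0,1)$, and suppose that $\ell=\ell^*(f,12\epsilon)$ is finite and positive. Let the training marginal be a product $\cD_0\times\cD_d$ on pairs $(\zeta,x)$, and let $W$ be an event of probability $2\eta$ under $\cD_0$. Suppose that $\cC$ contains $0$, $\one_W(\zeta)$, and $\one_W(\zeta)f(Ux)$ for all embeddings $U$.

If an SQ learner with $n$ queries of tolerance $\tau$ achieves $\rej(a)\le\eta$ and $\err(a)\le\opt_{1/(4\eta)}+\epsilon$ with probability at least $2/3$, then
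\[
n/\tau\ge c\,d^{\ell/4}\qquad\text{whenever }d\ge d_0 .
\]
On the cube one can take $c=1/20$ and $d_0=\max\{k,20/\epsilon\}^4$. In the Gaussian case $c>0$ and $d_0$ depend only on $f$ and $\epsilon$. For $\eta\le1/4$, the same holds for learners with error $\lambda/(4\eta)+\epsilon$.
\end{theorem}

The proof is in Appendix~\ref{app:sq}. On the cube, $W$ can be a conjunction of $\log_2(1/(2\eta))$ extra bits when $\eta$ is a power of two. DNFs, halfspaces and polynomial threshold functions are all closed under intersection with such a $W$. In the Gaussian case, $W$ can be a halfspace in one extra coordinate.

The bound is tight for the class generated by $f$. Let $V$ be spanned by $1$ and the functions $\one_W(\zeta)p(x)$ with $\deg p\le\cL_1(\{f\},\cD_k,\epsilon)$. Each concept listed in Theorem~\ref{thm:sq} has a sandwich in $V$ with gap $2\eta\epsilon$. Theorem~\ref{thm:pq}, with accuracy $\epsilon/2$, then achieves the required guarantee in time $d^{O(\cL_1(\{f\},\cD_k,\epsilon))}\poly(1/\epsilon,1/\eta)$. Remark~\ref{rem:sq} shows that Chow Descent with polynomial features can itself be run with statistical queries under $\cD_d$.

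\section*{Limitations and Future Work}

Theorem~\ref{thm:sq} applies to SQ learners with the optimal error. Sandwiching is not always necessary for weaker guarantees. For example, realizable Gaussian halfspaces have a PQ learner whose exponent is only logarithmic in $1/\epsilon$ \cite{GSSV24}. We do not characterize the realizable case, or the case in which a constant factor may be lost. For a general class our upper bound uses gap $\epsilon\eta$ and our lower bound uses gap $12\epsilon$, which leaves room when $\eta$ is small. We have not optimized the dependence of the sample size on $\epsilon$ and $\eta$.

\begin{thebibliography}{99}\small

\bibitem{Baz09} L. Bazzi. Polylogarithmic independence can fool DNF formulas. \emph{SIAM J. Comput.}, 2009.

\bibitem{BBC10} S. Ben-David, J. Blitzer, K. Crammer, A. Kulesza, F. Pereira, and J. Wortman Vaughan. A theory of learning from different domains. \emph{Machine Learning}, 2010.

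\bibitem{Bla26} G. Blanc. Robust learning with optimal error. arXiv:2604.02555, 2026.

\bibitem{Bra10} M. Braverman. Polylogarithmic independence fools $\mathsf{AC}^0$ circuits. \emph{J. ACM}, 2010.

\bibitem{CGKSV26} G. Chandrasekaran, G. Gkrinias, A. Klivans, K. Stavropoulos, and A. Vasilyan. Iterative Chow filtering for learning with distribution shift. arXiv:2605.17251, 2026.

\bibitem{CKKSV24} G. Chandrasekaran, A. Klivans, V. Kontonis, K. Stavropoulos, and A. Vasilyan. Efficient discrepancy testing for learning with distribution shift. \emph{NeurIPS}, 2024.

\bibitem{CLM15} M. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, and A. Sidford. Uniform sampling for matrix approximation. \emph{ITCS}, 2015.

\bibitem{DFTWW15} D. Dachman-Soled, V. Feldman, L.-Y. Tan, A. Wan, and K. Wimmer. Approximate resilience, monotonicity, and the complexity of agnostic learning. \emph{SODA}, 2015.

\bibitem{DDFS14} A. De, I. Diakonikolas, V. Feldman, and R. Servedio. Nearly optimal solutions for the Chow parameters problem and low-weight approximation of halfspaces. \emph{J. ACM}, 2014.

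\bibitem{DIKM26} I. Diakonikolas, G. Iakovidis, D. Kane, and M. Ma. Gaussian partitioning for reliable learning of multi-index models. arXiv:2611.05264, 2026.

\bibitem{DKPZ21} I. Diakonikolas, D. Kane, T. Pittas, and N. Zarifis. The optimality of polynomial regression for agnostic learning under Gaussian marginals in the SQ model. \emph{COLT}, 2021.

\bibitem{GSSV24} S. Goel, A. Shetty, K. Stavropoulos, and A. Vasilyan. Tolerant algorithms for learning with arbitrary covariate shift. \emph{NeurIPS}, 2024.

\bibitem{GKKM20} S. Goldwasser, A. Kalai, Y. Kalai, and O. Montasser. Beyond perturbations: Learning guarantees with arbitrary adversarial test examples. \emph{NeurIPS}, 2020.

\bibitem{HS19} P. Harsha and S. Srinivasan. On polynomial approximations to $\mathsf{AC}^0$. \emph{Random Structures \& Algorithms}, 2019.

\bibitem{KK21a} A. Kalai and V. Kanade. Efficient learning with arbitrary covariate shift. \emph{ALT}, 2021.

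\bibitem{KK21b} A. Kalai and V. Kanade. Towards optimally abstaining from prediction with OOD test examples. \emph{NeurIPS}, 2021.

\bibitem{KKMS08} A. Kalai, A. Klivans, Y. Mansour, and R. Servedio. Agnostically learning halfspaces. \emph{SIAM J. Comput.}, 2008.

\bibitem{Kea98} M. Kearns. Efficient noise-tolerant learning from statistical queries. \emph{J. ACM}, 1998.

\bibitem{KPSV26} A. Klivans, S. Patel, K. Stavropoulos, and A. Vasilyan. Equivalence of coarse and fine-grained models for learning with distribution shift. arXiv:2605.07005, 2026.

\bibitem{KSTV26} A. Klivans, K. Stavropoulos, S. Tikhonov, and A. Vasilyan. Efficient robust learning at the information-theoretic limit. arXiv:2609.17655, 2026.

\bibitem{KSV24} A. Klivans, K. Stavropoulos, and A. Vasilyan. Testable learning with distribution shift. \emph{COLT}, 2024.

\bibitem{KSV26} A. Klivans, K. Stavropoulos, and A. Vasilyan. Sandwiching polynomials for geometric concepts with low intrinsic dimension. arXiv:2602.24178, 2026.

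\bibitem{NO09} A. Nedi\'c and A. Ozdaglar. Approximate primal solutions and rate analysis for dual subgradient methods. \emph{SIAM J. Optim.}, 2009.

\bibitem{Nov62} A. Novikoff. On convergence proofs on perceptrons. \emph{Symposium on the Mathematical Theory of Automata}, 1962.

\bibitem{OD14} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{Sta26} K. Stavropoulos. Multiaccuracy as an error benchmark for learning with distribution shift. arXiv:2611.19701, 2026.

\bibitem{Tal17} A. Tal. Tight bounds on the Fourier spectrum of $\mathsf{AC}^0$. \emph{CCC}, 2017.

\bibitem{Ver18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\appendix

\section{Extended Preliminaries}

\begin{fact}[Uniform Convergence; see {\cite[Section 8.3]{Ver18}}]\label{fact:vc}
For a class of sets of VC dimension $\nu\ge1$ and $n$ i.i.d.\ samples, the largest deviation of an empirical mass from the true mass has expectation $O(\sqrt{\nu/n})$. With probability $1-\delta$ it is $O(\sqrt{(\nu+\log(1/\delta))/n})$.
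\end{fact}

Since $F=\int_0^1\one\{F>s\}\,ds$, the same bounds hold for a class of $[0,1]$-valued functions whose superlevel sets have VC dimension $\nu$. The sets $\{p>0\}$ with $p\in V$ have VC dimension at most $N$. By the Sauer--Shelah lemma, Boolean combinations of $O(1)$ such sets and $O(1)$ fixed sets have VC dimension $O(N)$.

\begin{fact}[$\cL_1$ Regression \cite{KKMS08}]\label{fact:kkms}
Let $\cD$ be arbitrary, and suppose that every $f\in\cC$ has a polynomial $p$ of degree at most $\ell$ with $\E_\cD|p-f|\le\gamma$. In time $\poly((d+1)^\ell,1/\gamma,\log(2/\delta))$ one can find a classifier $\hat f$ with $\etr(\hat f)\le\otr+2\gamma$ with probability at least $1-\delta$.
\end{fact}

\begin{fact}[\cite{Bra10,Tal17,HS19}]\label{fact:ac0}
Under the uniform distribution, $\mathsf{AC}^0$ circuits of size $s$ and depth $t$ have sandwiching degree $O(\log s)^{O(t)}\log(2/\gamma)$ at gap $\gamma$.
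\end{fact}

\section{Chow Descent}\label{app:cd}

We begin with a deterministic statement about the iteration. It allows inexact updates, which are used only in Remark~\ref{rem:sq}.

\begin{lemma}[Descent]\label{lem:descent}
Fix a frame $(G,z)$, distributions $P$ and $\cD'$, a number $\alpha\in(0,1]$ and an integer $T\ge1$. Let $\sigma=\alpha/K^2$, $\xi^1=0$ and $\xi^{t+1}=\xi^t+\sigma\tilde v^t$, where $\|\tilde v^t-v(\xi^t)\|\le1/T$. Write $h_t,u_t$ for $h_{\xi^t},u_{\xi^t}$.
\begin{enumerate}
\item Let $\omega=(\omega_b)_{b\in\cY}$, and let $q_b\ge0$ satisfy $q_b=\langle\omega_b,z\rangle$ on $G$. Then
\[
\frac1T\sum_{t=1}^T\E_{\cD'}\bigl[\psi(u_t(x))\,q_{h_t(x)}(x)\bigr]\le R\cdot\E_P[q_y(x)]+\frac{3K\|\omega\|}{\sqrt{\alpha T}} .
\]
\item The quantities $\Delta_t=\E_{\cD'}[\psi(u_t)u_t]-R\cdot\E_P[\one_G\,u_t]$ satisfy $\frac1T\sum_{t=1}^T\Delta_t\ge-\alpha$.
\end{enumerate}
\end{lemma}

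\begin{proof}
Let $p_b$ be the prices at step $t$. By \eqref{eq:update},
\[
\langle\xi^t,v(\xi^t)\rangle=\E_{\cD'}\bigl[\psi(u_t)\min_bp_b\bigr]-R\cdot\E_P\bigl[\max\{p_y(x),0\}\bigr].
\]
Wherever $\psi(u_t(x))>0$, we have $x\in G$ and $u_t(x)<1$, and so $\min_bp_b(x)\le u_t(x)$. Also $\max\{p_y(x),0\}\ge\one_G(x)u_t(x)$ for every $(x,y)$. Therefore $\langle\xi^t,v(\xi^t)\rangle\le\Delta_t$.

Next, $\|v(\xi^t)\|\le1+R$, so $\|\tilde v^t\|\le K$. Hence $\|\xi^t\|\le\sigma KT\le\alpha T/2$, and $\langle\xi^t,\tilde v^t\rangle\le\Delta_t+\alpha/2$. Expanding the square gives
\[
\|\xi^{t+1}\|^2\le\|\xi^t\|^2+2\sigma(\Delta_t+\alpha/2)+\sigma^2K^2=\|\xi^t\|^2+2\sigma(\Delta_t+\alpha).
\]
Summing over $t$ and using $\Delta_t\le1$,
\[
0\le\|\xi^{T+1}\|^2\le2\sigma\sum_{t=1}^T(\Delta_t+\alpha)\le4\sigma T .
\]
This proves (2). Moreover $\sum_t\tilde v^t=\xi^{T+1}/\sigma$, so
\[
\Bigl\|\frac1T\sum_{t=1}^Tv(\xi^t)\Bigr\|\le\frac2{\sqrt{\sigma T}}+\frac1T\le\frac{3K}{\sqrt{\alpha T}} .
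\]
Finally, $\psi(u_t)$ vanishes outside $G$ and $q_b\ge0$, so
\[
\langle\omega,v(\xi^t)\rangle\ge\E_{\cD'}\bigl[\psi(u_t(x))\,q_{h_t(x)}(x)\bigr]-R\cdot\E_P[q_y(x)] .
\]
Averaging over $t$ and applying the Cauchy--Schwarz inequality proves (1).
\end{proof}

\begin{lemma}[Whitening]\label{lem:white}
Let $x_1,\dots,x_n$ be the points of $S$, and define $\Sigma,G,z$ as in Algorithm~\ref{alg:cd}.
\begin{enumerate}
\item The pair $(G,z)$ is a frame, and $x_i\in G$ for all $i$.
\item Each nonnegative $q\in V$ equals $\langle\omega,z\rangle$ on $G$ for some $\omega$ with $\|\omega\|\le\sum_iq(x_i)$.
\item The expectation over the sample of $\cD(\cX\setminus G)$ is at most $2N/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $\phi(x)\phi(x)^\top\preceq\Sigma$ holds exactly when $\phi(x)$ lies in the range of $\Sigma$ and $\phi(x)^\top\Sigma^+\phi(x)\le1$. It clearly holds for each $x_i$. This gives (1).

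For (2), write $q=\langle c,\phi\rangle$ and take $\omega=\Sigma^{1/2}c$. Then $\langle\omega,z\rangle=q$ on $G$, and $\|\omega\|^2=\sum_iq(x_i)^2\le(\sum_iq(x_i))^2$.

For (3), draw one more point $x_{n+1}\sim\cD$. Put $\phi_i=\phi(x_i)$ and $\Sigma'=\sum_{i\le n+1}\phi_i\phi_i^\top$. The scores $\phi_i^\top(\Sigma')^+\phi_i$ are exchangeable and sum to $\mathrm{rank}(\Sigma')\le N$. So the last score exceeds $1/2$ with probability at most $2N/(n+1)$. If it does not, then $\phi_{n+1}\phi_{n+1}^\top\preceq\Sigma'/2$. This rearranges to $\phi_{n+1}\phi_{n+1}^\top\preceq\Sigma$, that is, $x_{n+1}\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cd}]
The algorithm draws $2nM$ samples and makes $MT$ updates, each in time $\poly(n,N)$. This gives the stated complexity. The matrix square root need not be computed, because the algorithm uses $z$ only through the inner products $\phi(x)^\top\Sigma^+\phi(x')$.

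\emph{Generalization.} Consider one run. For $p=(p_b)_b\in V^{\cY}$, let $\tilde u_p=\mathrm{clip}(\min_bp_b)$ and $\tilde h_p=\arg\min_bp_b$, defined on all of $\cX$. Each iterate $(h_t,u_t)$ agrees on $G$ with $(\tilde h_p,\tilde u_p)$ for some $p$. Define three classes of $[0,1]$-valued functions, indexed by $p$:
\[
\tilde u_p,\qquad \one_G\,\psi(\tilde u_p)\,L(\cdot,\tilde h_p),\qquad \one_G\,\psi(\tilde u_p)\,\tilde u_p .
\]
Let $e_1$ be the largest deviation between $\E_S$ and $\E_\cD$ on the first class. Let $e_2$ and $e_3$ be the largest deviations between $\E_{S'}$ and $\E_{\cD'}$ on the other two.

The first class does not depend on the samples. The other two are fixed once we condition on $S$. For either choice of $\psi$, the superlevel sets of $\psi(u)$ and of $\psi(u)u$ are intervals. So every superlevel set in the three classes is a Boolean combination of $O(1)$ sets $\{p'>0\}$ with $p'\in V$ and of the fixed sets $G$ and $\{L(\cdot,b)=1\}$. By Fact~\ref{fact:vc}, Lemma~\ref{lem:white}(3) and the choice of $n$, each of
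\[
e_1,\quad e_2,\quad e_3,\quad \cD(\cX\setminus G)
\]
has expectation at most $\alpha/(2K)$.

\emph{Domination in one run.} Let $Z_1=\frac1T\sum_t\E_{\cD'}[\psi(u_t)L(\cdot,h_t)]$. The functions $q_b$ are nonnegative, so Lemma~\ref{lem:white}(2) represents them by a vector $\omega$ with $\|\omega\|\le\sum_b\sum_iq_b(x_i)$. Thus $\E\|\omega\|\le2n$. Apply Lemma~\ref{lem:descent}(1) to the empirical distributions and use $L(\cdot,b)\le q_b$. This gives
\[
Z_1\le e_2+R\cdot\E_S[q_y(x)]+\frac{3K\|\omega\|}{\sqrt{\alpha T}} .
\]
By the choice of $T$, the last term has expectation at most $\alpha$. Hence $\E Z_1\le R\cdot\E_P[q_y(x)]+2\alpha$.

\emph{Balance in one run.} Let $Z_2=\frac1T\sum_t\bigl(R\cdot\E_\cD[u_t]-\E_{\cD'}[\psi(u_t)u_t]\bigr)$. For the $p$ corresponding to step $t$, we have $u_t\le\tilde u_p+\one_{\cX\setminus G}$ everywhere and $u_t=\tilde u_p$ on $S$. Thus $\E_\cD[u_t]\le\E_S[u_t]+e_1+\cD(\cX\setminus G)$. All points of $S$ lie in $G$, so Lemma~\ref{lem:descent}(2) for the empirical distributions gives
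\[
Z_2\le\alpha+Re_1+e_3+R\cdot\cD(\cX\setminus G).
\]
Hence $\E Z_2\le2\alpha$.

\emph{Averaging.} The runs are independent, and $Z_1\in[0,1]$ and $Z_2\in[-1,R]$. By Hoeffding's inequality, the average of either variable over the $M$ runs exceeds its expectation by more than $\alpha$ with probability at most $\exp(-2M\alpha^2/K^2)\le\delta/2$. Since $3\alpha=\epsilon$, both conclusions follow.
\end{proof}

\begin{remark}[SQ Implementation]\label{rem:sq}
Let $\cD$ be uniform on the cube or standard Gaussian, and let $\phi$ be an orthonormal basis of the polynomials of degree at most $\ell$. Put $\Gamma^2=NK/\alpha$, $G=\{\|\phi\|\le\Gamma\}$ and $z=\one_G\,\phi/\Gamma$. By Markov's inequality, $\cD(\cX\setminus G)\le\alpha/K$. For these distributions $\|q\|_2\le e^\ell\|q\|_1$ \cite[Chapters 9 and 11]{OD14}, so the functions $q_b$ have a representation with $\|\omega\|\le2\Gamma e^\ell$.

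Apply Lemma~\ref{lem:descent} to the true distributions with $T=\lceil36K^2\Gamma^2e^{2\ell}/\alpha^3\rceil$. Each update needs at most $4N$ queries of tolerance $1/(KT\sqrt{2N})$. Both conclusions of Theorem~\ref{thm:cd} follow with additive error $2\alpha$. So in these cases the guarantee of Theorem~\ref{thm:main} is achieved by an SQ learner of complexity $\poly(N,e^\ell,1/\epsilon,1/\eta)$.
\end{remark}

\section{PQ Learning}\label{app:pq}

\begin{corollary}\label{cor:ac0}
Let $\cC$ be the class of $\mathsf{AC}^0$ circuits of size $s$ and depth $t$. Let $\cD$ be any distribution on $\{\pm1\}^d$ with $\cD(x)\le2^{\kappa-d}$ for all $x$. The guarantee of Theorem~\ref{thm:main} is achieved in time $d^{O(\ell)}\log(2/\delta)$, where $\ell=O(\log s)^{O(t)}(\kappa+\log(2/(\epsilon\eta)))$.
\end{corollary}

\begin{proof}
Since $\pup-\pdown\ge0$, its mean under $\cD$ is at most $2^\kappa$ times its mean under the uniform distribution. Apply Fact~\ref{fact:ac0} with $\gamma=2^{-\kappa}\epsilon\eta$.
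\end{proof}

Such distributions can be far from hypercontractive even for $\kappa=1$. If $x_1=-1$ with probability $2^{-d}$ and the other bits are uniform, then $p=1-x_1$ has $\E[p^2]=2^d(\E|p|)^2$. The hypercontractivity constant is therefore $2^{\Omega(d)}$.

We now prove Theorem~\ref{thm:det}. Rounding a randomized hypothesis in the absence of heavy points is also used in \cite{Bla26}. Here the test distribution may have heavy points even if $\cD$ does not, and we abstain on them.

\begin{lemma}[Rounding]\label{lem:round}
Let $\beta,\delta\in(0,1)$, and suppose that every point has $\cD$-mass at most $\mu=\beta^3/(2\ln(4/\delta))$. Given a rule $a$, one can use $\poly(d,1/\beta,\log(2/\delta))$ time and unlabeled samples to construct a deterministic rule $a'$. With probability at least $1-\delta$, it satisfies $\err(a')\le\err(a)+\beta$ and $\rej(a')\le\rej(a)+\beta$.
\end{lemma}

\begin{proof}
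Put $\nu=\beta^2/\ln(4/\delta)$, so that $\mu=\beta\nu/2$. Order $\R^d$ lexicographically. Intervals in this order have VC dimension $2$. Draw $O(\log(4/\delta)/\mu^2)$ points from $\cD$. Partition $\cX$ into \emph{cells}, namely the distinct sample points and the open intervals that remain. These intervals have empirical mass zero. By Fact~\ref{fact:vc}, with probability $1-\delta/4$ every cell has $\cD$-mass at most $\mu$.

Next draw $O(\log(4/\delta)/\nu^2)$ points from $\cD'$, and call a cell \emph{heavy} if it contains more than a $\nu$ fraction of them. There are at most $1/\nu$ heavy cells, and their total $\cD$-mass is at most $\mu/\nu=\beta/2$. By Fact~\ref{fact:vc}, with probability $1-\delta/4$ every other cell has $\cD'$-mass at most $2\nu$.

The rule $a'$ abstains on the heavy cells. For each other cell, draw an independent uniform threshold $t\in[0,1]$. At a point $x$ of that cell, $a'$ predicts $0$ if $t<a_0(x)$, predicts $1$ if $a_0(x)\le t<a_0(x)+a_1(x)$, and abstains otherwise.

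The error of $a'$ is a sum of independent contributions from the cells, with total mean at most $\err(a)$. Each contribution lies between $0$ and the $\cD'$-mass of its cell, and the squares of these masses sum to at most $2\nu$. By Hoeffding's inequality, $\err(a')>\err(a)+\beta$ has probability at most $e^{-\beta^2/\nu}=\delta/4$. In the same way, the rejection rate on the cells that are not heavy exceeds $\rej(a)+\beta/2$ with probability at most $e^{-\beta^2/(2\mu)}\le\delta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $\gamma=\epsilon\eta/8$, and let $V$ be the space of polynomials of degree at most $\ell$. Each part has two stages, and we give each stage failure probability $\delta/2$.

(1) Choose $f\in\cC$ that attains $\opt_{1/(4\eta)}$ to within $\epsilon/8$, and put $B=(\etr(f)+\gamma)/(4\eta)$. Apply Theorem~\ref{thm:pq} with rejection rate $(1-\epsilon/4)\eta$ and accuracy $\epsilon/4$. Errors never exceed $1$, and $\min\{1,B/(1-\epsilon/4)\}\le B+\epsilon/4$. So the resulting rule has error at most $\ete(f)+B+\epsilon/2$. Now apply Lemma~\ref{lem:round} with $\beta=\epsilon\eta/4$. The rejection rate is at most $\eta$, and the error is at most
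\[
\opt_{1/(4\eta)}+\epsilon/8+\epsilon/32+\epsilon/2+\epsilon/4\le\opt_{1/(4\eta)}+\epsilon .
\]

(2) As in \cite{CGKSV26}, first obtain $\hat f$ from Fact~\ref{fact:kkms}. Let $f$ be the concept with errors $\ltr$ and $\lte$, and let $\pup,\pdown$ be its sandwich. Run Chow Descent on fresh samples with $\cY=\{0\}$ and the feature space $\hat fV+(1-\hat f)V$, which has dimension at most $2\dim V$. Use $\soft$, accuracy $\epsilon'=\epsilon/10$ and $R=(1+4\epsilon')/(2\eta)$. In Theorem~\ref{thm:cd} take
\[
L(x,0)=\one\{\hat f(x)\ne f(x)\},\qquad q_0=\hat f\,(1-\pdown)+(1-\hat f)\,\pup .
\]
Then $L(\cdot,0)\le q_0\le L(\cdot,0)+\pup-\pdown$. Hence $\E_\cD[q_0]\le2$, and also $\E_\cD[q_0]\le\ltr+\otr+3\gamma$.

Let $\bar u=\E_\cH[u]$. The output predicts $\hat f(x)$ if $\bar u(x)\le1/2$ and abstains otherwise. Balance gives $\E_\cD[\bar u]\le\eta/2$, so the rejection rate is at most $\eta$ by Markov's inequality. Since $\one\{\bar u\le1/2\}\le2(1-\bar u)$, domination gives
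\[
\Prb_{\cD'}\bigl[\bar u\le1/2,\ \hat f\ne f\bigr]\le\min\Bigl\{1,\ \frac{(1+4\epsilon')\E_\cD[q_0]}\eta+2\epsilon'\Bigr\}\le\frac{\E_\cD[q_0]}\eta+6\epsilon' .
\]
By \eqref{eq:triangle}, the error is at most $\lte+(\ltr+\otr)/\eta+3\epsilon/8+6\epsilon/10$.
\end{proof}

\section{Tolerant TDS Learning}\label{app:tds}

\begin{theorem}\label{thm:tds}
Let $\epsilon,\delta\in(0,1)$ and $\theta\in[0,1)$. Let $\cD$ be arbitrary, let $\ell\ge\cL_1(\cC,\cD,\epsilon/4)$, and let $N=\binom{d+\ell}\ell$. There is an algorithm that runs in time $\poly(N,1/\epsilon,\log(2/\delta))$ and either rejects, or accepts and outputs a randomized classifier. With probability at least $1-\delta$, both of the following hold.
\begin{enumerate}
\item \emph{(Soundness)} If it accepts, the classifier has test error at most $\lambda+\theta/2+\epsilon$.
\item \emph{(Completeness)} If $d_{\mathrm{TV}}(\cD,\cD')\le\theta$, it accepts.
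\end{enumerate}
\end{theorem}

\begin{proof}
Run Chow Descent with $R=1$, $\hard$, accuracy $\epsilon'=\epsilon/4$ and failure probability $\delta/2$. Let $a$ be the rule \eqref{eq:rule}, and let $r=\E_{\cD'}[1-a_0-a_1]$. Using fresh samples, estimate $r$ to within $\epsilon'$ with failure probability $\delta/2$. Accept if the estimate is at most $\theta+2\epsilon'$. The classifier follows $a$, and predicts a fair coin when $a$ abstains.

For completeness, note that $\one\{u=1\}=u-\hard(u)u$. Balance therefore gives
\[
r\le\E_\cH\bigl[\E_{\cD'}[u]-\E_\cD[u]\bigr]+\epsilon'\le d_{\mathrm{TV}}(\cD,\cD')+\epsilon' .
\]
For soundness, acceptance implies $r\le\theta+3\epsilon'$. Apply Lemma~\ref{lem:transfer} and \eqref{eq:triangle} to a concept attaining $\lambda$. The test error is
\[
\err(a)+r/2\le\lambda+\epsilon/4+\epsilon'+(\theta+3\epsilon')/2\le\lambda+\theta/2+\epsilon.\qedhere
\]
\end{proof}

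The term $\theta/2$ cannot be improved in general. Take two concepts that differ only at a point of $\cD$-mass zero, and move test mass $\theta$ to that point. Then $\lambda=0$ and the learner must accept, but it cannot determine the label there.

\section{Lower Bounds}\label{app:sq}

We prove Theorem~\ref{thm:sq}. The first lemma is a version of Bazzi's duality \cite{Baz09} with bounded densities. Expectations in it are under $\cD_k$.

\begin{lemma}[Duality]\label{lem:dual}
Let $\ell=\ell^*(f,12\epsilon)\ge1$. There are a label $b$ and a bounded function $w\ge0$ such that $\E[wp]=\E[p]$ for all polynomials $p$ of degree less than $\ell$, and
\[
\E[w\,\one\{f\ne b\}]>\Prb[f\ne b]+6\epsilon .
\]
\end{lemma}

\begin{proof}
Let $\phi$ list a basis of the polynomials of degree less than $\ell$, viewed as elements of $L^1(\cD_k)$. For a Boolean function $g$, define
\[
F_g(m)=\sup\{\E[wg]:w\ge0\text{ bounded},\ \E[w\phi]=m\}.
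\]
On its domain $F_g$ is concave and positively homogeneous. It is finite because $m$ determines $\E[w]$.

The map $w\mapsto\E[w\phi]$ on bounded functions is onto, since otherwise a nontrivial combination of the coordinates of $\phi$ would vanish almost everywhere. Perturbing $w=1$ then shows that $m_0=\E[\phi]$ is an interior point of the domain. So $F_g$ has a supergradient $c$ at $m_0$. Homogeneity gives $F_g(m_0)=\langle c,m_0\rangle$, and hence $F_g(m)\le\langle c,m\rangle$ throughout the domain. The polynomial $p_g=\langle c,\phi\rangle$ thus satisfies $\E[w(p_g-g)]\ge0$ for every bounded $w\ge0$. That is, $p_g\ge g$ almost everywhere, and $\E[p_g]=F_g(m_0)$.

The pair $\pup=p_f$ and $\pdown=1-p_{1-f}$ sandwiches $f$ almost everywhere and has degree less than $\ell$. So $\E[\pup-\pdown]>12\epsilon$. This expectation is the sum of $F_g(m_0)-\E[g]$ over $g\in\{f,1-f\}$, and one of the two terms exceeds $6\epsilon$. The definition of $F_g(m_0)$ provides $w$.
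\end{proof}

For a function $g$ of $k$ variables, let $g^{\ge j}$ be the part of its Fourier or Hermite expansion of degree at least $j$.

\begin{lemma}[Random Embeddings]\label{lem:embed}
Let $j\ge1$, $\E|g|\le1$ and $\|g\|_2\le B$, and let $\varphi$ be a $[-1,1]$-valued function of $d$ variables. For a uniformly random embedding $U$,
\[
\E_U\Bigl|\E_{x\sim\cD_d}\bigl[\varphi(x)\,g^{\ge j}(Ux)\bigr]\Bigr|\le\Lambda_j .
\]
On the cube, $\Lambda_j=2d^{-j/4}$ provided that $d\ge\max\{k,2\}^4$. In the Gaussian case, $\Lambda_j=C_{k,j}\,B\,d^{-j/4}$ for a constant $C_{k,j}$.
\end{lemma}

\begin{proof}
On the cube, every Fourier coefficient of $g$ has magnitude at most $1$. A fixed set of $i$ of its variables is sent to a uniformly random $i$-subset $J$ of the $d$ coordinates. By Parseval's identity and Cauchy--Schwarz, $\E|\hat\varphi(J)|\le\binom di^{-1/2}$. So the expectation is at most
\[
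\sum_{i\ge j}\binom ki\binom di^{-1/2}\le\sum_{i\ge j}\Bigl(\frac{k^2}d\Bigr)^{i/2}\le2d^{-j/4}.
\]
The first inequality uses $\binom ki\le k^i$ and $\binom ki/\binom di\le(k/d)^i$.

In the Gaussian case, put $g_U(x)=g^{\ge j}(Ux)$. Let $g_i$ be the symmetric tensor of Hermite coefficients of degree $i$, normalized so that $\sum_i\|g_i\|^2=\|g\|_2^2$. For two embeddings $U$ and $U'$, we have the standard estimate (see \cite{DKPZ21})
\[
|\langle g_U,g_{U'}\rangle|=\Bigl|\sum_{i\ge j}\bigl\langle g_i,(UU'^\top)^{\otimes i}g_i\bigr\rangle\Bigr|\le B^2\,\|UU'^\top\|_{\mathrm{op}}^j .
\]
Let $s(U)$ be the sign of $\langle\varphi,g_U\rangle$. With $U'$ an independent copy of $U$,
\[
\E_U|\langle\varphi,g_U\rangle|=\bigl\langle\varphi,\E_U[s(U)g_U]\bigr\rangle\le\bigl\|\E_U[s(U)g_U]\bigr\|_2\le B\,\bigl(\E\|UU'^\top\|_{\mathrm{op}}^j\bigr)^{1/2}.
\]
Each of the $k^2$ entries of $UU'^\top$ is distributed as one coordinate of a random unit vector in $\R^d$, and so has $L^j$ norm $O(\sqrt{j/d})$. The operator norm is at most the sum of the absolute values of the entries. Hence $\E\|UU'^\top\|_{\mathrm{op}}^j=O_{k,j}(d^{-j/2})$.
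\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Take $b$ and $w$ from Lemma~\ref{lem:dual}. Put
\[
g=w\,\one\{f\ne b\},\qquad\mu=\Prb[f\ne b],\qquad\nu=\E[g],
\]
so that $\mu+6\epsilon<\nu\le1$. Lemma~\ref{lem:embed} applies to both $w$ and $g$ with $B=\|w\|_2$, which depends only on $f$ and $\epsilon$. Choose $c$ and $d_0$ so that $d\ge d_0$ and $n/\tau<c\,d^{\ell/4}$ imply
\[
\Lambda_1\le\epsilon/10\qquad\text{and}\qquad n\Lambda_\ell/\tau\le1/10 .
\]
On the cube, the values in the theorem suffice. Suppose for a contradiction that a learner with such $n$ and $\tau$ succeeds.

All of our instances have the training labels $y=b\cdot\one_W(\zeta)$. In all test distributions, $\zeta$ is drawn from $\cD_0$ conditioned on $W$, independently of $x$. For a function $\varphi(\zeta,x)$, let $\bar\varphi(x)$ be its average over this $\zeta$.

\emph{The null instance.} Here $x\sim\cD_d$ and the test label is $b$. The concept $b\cdot\one_W$ has training and test error zero. Answer all queries exactly. A successful output has $\E[\bar a_{1-b}]\le\epsilon$. It also has $\E[1-\bar a_0-\bar a_1]\le1/2$, because $W$ has probability $2\eta$. So, with probability at least $2/3$,
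\begin{equation}\label{eq:null}
\E_{\cD_d}[\bar a_b]\ge1/2-\epsilon .
\end{equation}

\emph{The planted instances.} For an embedding $U$, let $x$ have density $w(Ux)$ with respect to $\cD_d$, and let the test label be $f(Ux)$. The concept $\one_W(\zeta)f(Ux)$ has test error $0$ and training error $2\eta\mu$. So both $\opt_{1/(4\eta)}$ and $\lambda/(4\eta)$ are at most $\mu/2$. The oracle returns the exact answer for the null instance when that answer is within tolerance, and returns the true answer otherwise.

Fix the coins of the learner. Consider its queries and its output $a$ on the null instance, which do not depend on $U$, and draw $U$ at random. Training queries have the same value in all instances. Since $w-1=w^{\ge\ell}$, the value of a test query $\varphi$ changes by $\E[\bar\varphi(x)\,w^{\ge\ell}(Ux)]$. By Lemma~\ref{lem:embed} and Markov's inequality, all $n$ null answers are within tolerance with probability at least $9/10$. In that case the learner also outputs $a$ on the planted instance.

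There, the error of $a$ is at least
\[
\E_{\cD_d}[\bar a_b(x)\,g(Ux)]=\nu\cdot\E_{\cD_d}[\bar a_b]+\E_{\cD_d}[\bar a_b(x)\,g^{\ge1}(Ux)] .
\]
By Lemma~\ref{lem:embed} and Markov's inequality, the last term is at least $-\epsilon$ with probability at least $9/10$. If \eqref{eq:null} holds as well, then
\[
\err(a)\ge\nu(1/2-\epsilon)-\epsilon\ge\nu/2-2\epsilon>\mu/2+\epsilon,
\]
and the learner fails. Over its coins and $U$, this happens with probability at least $2/3-1/5>1/3$. So it fails with probability greater than $1/3$ for some fixed $U$, which is a contradiction.
\end{proof}

\end{document}
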